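\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Sp}{\mathbb S^{N-1}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{The sharp threshold for a spectral liquid drop problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, at fixed volume, the first Dirichlet eigenvalue plus a Riesz repulsion. This is the uniformly charged counterpart of the optimal design problem for a charge qubit. We find the exact critical strength of the repulsion. Up to it the ball is the only minimizer. Above it there is no minimizer, and minimizing sequences consist of a smaller ball and a dispersing remainder. The result covers every Riesz kernel in dimensions $2$, $3$ and $4$, and the Coulomb kernel in every dimension $N\ge3$. It follows from a new isoperimetric inequality: among open sets with a given first eigenvalue, balls have the least Riesz energy.
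\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $N\ge2$, $0<\alpha<N$ and $\eps>0$. For a nonempty open set $\Om\subset\R^N$ of finite measure consider the energy
\[
\F_\eps(\Om):=\lambda_1(\Om)+\eps V_\alpha(\Om),\qquad
V_\alpha(\Om):=\int_\Om\int_\Om\frac{dx\,dy}{|x-y|^{N-\alpha}},
\]
where $\lambda_1$ is the first eigenvalue of the Dirichlet Laplacian. We are concerned with the problem
\begin{equation}\label{eq:main}
\inf\big\{\F_\eps(\Om)\ :\ \Om\subset\R^N\text{ open},\ |\Om|=|B_1|\big\}.
\end{equation}
At fixed volume the ball minimizes the first term, by the Faber--Krahn inequality, and maximizes the second, by the Riesz rearrangement inequality.

The prototype of this competition is Gamow's liquid drop model, in which the perimeter takes the place of $\lambda_1$. There, balls are optimal for weak repulsion and minimizers do not exist for strong repulsion \cite{km,LuOtto}. The central conjecture was that a single threshold separates the two behaviors. Chodosh and Gianocca \cite{cg} recently proved it for the Coulomb kernel in $\R^3$.

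The same question arises when cohesion comes from a Dirichlet energy. Mazzoleni, Muratov and Ruffini \cite{mmr} model a superconducting charge qubit occupying $\Om\subset\R^3$ by the Hartree energy
\begin{equation}\label{eq:hartree}
E_q(\Om)=\inf_{u\in H^1_0(\Om),\ \|u\|_{L^2}=1}\left(\int|\nabla u|^2\,dx+\frac q2\iint\frac{u^2(x)u^2(y)}{|x-y|}\,dx\,dy\right),
\end{equation}
and show that for small $q$ optimal shapes exist and are nearly spherical. It is now known that they are balls for small $q$ \cite{top}, and that they do not exist for large $q$ \cite{mmor}. Replacing the charge density $u^2$ by the uniform density $\chi_\Om/|\Om|$ turns \eqref{eq:hartree} into $\F_\eps$, see Appendix~\ref{appendix}.

Problem \eqref{eq:main} was introduced by Mazzoleni and Ruffini \cite{maru}, whose strategy is developed further in \cite{mmr}. They proved that the ball is the only minimizer when $\alpha>1$ and $\eps$ is below a non-explicit constant. For large $\eps$ they obtained nonexistence when $\alpha>N-1$, within the class of sets satisfying a uniform interior ball condition. All these results on Dirichlet-type energies concern very weak or very strong repulsion. To our knowledge, the transition has not been located for any of them.

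\subsection{Main results and strategy of the proofs}
Our main result solves \eqref{eq:main} for all values of $\eps$. The condition $\alpha\le4$ is automatic when $N\le4$, and it allows the Coulomb exponent $\alpha=2$ whenever $N\ge3$.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<\alpha<N$ and $\alpha\le4$. Set
\[
\eps_*:=\frac{2\lambda_1(B_1)}{(N+\alpha)V_\alpha(B_1)},\qquad
r_\eps:=\min\Big\{1,\ (\eps_*/\eps)^{\frac1{N+\alpha+2}}\Big\}.
\]
\begin{enumerate}
\item[(i)] If $\eps\le\eps_*$, then $B_1$ is the only minimizer of \eqref{eq:main}, up to translations and negligible sets.
\item[(ii)] If $\eps>\eps_*$, then \eqref{eq:main} has no minimizer, and the infimum equals
\[
\frac{N+\alpha+2}{N+\alpha}\,\lambda_1(B_1)\,\Big(\frac{\eps}{\eps_*}\Big)^{\frac2{N+\alpha+2}}.
\]
\item[(iii)] For every $\eps>0$ and every minimizing sequence $(\Om_n)$ there are points $x_n$ such that
\[
|B_{r_\eps}(x_n)\setminus\Om_n|\to0,\qquad V_\alpha\big(\Om_n\setminus B_{r_\eps}(x_n)\big)\to0.
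\]
\end{enumerate}
\end{theorem}

For the Coulomb kernel in $\R^3$ one has $\eps_*=3/16$. The theorem is a consequence of the following reverse form of the Riesz inequality.

\begin{theorem}\label{thm:reverse}
Let $N\ge2$, $0<\alpha<N$ and $\alpha\le4$. For every nonempty open set $\Om\subset\R^N$ of finite measure,
\begin{equation}\label{eq:reverse}
\lambda_1(\Om)^{\frac{N+\alpha}2}\,V_\alpha(\Om)\ \ge\ \lambda_1(B_1)^{\frac{N+\alpha}2}\,V_\alpha(B_1).
\end{equation}
If equality holds, then $\Om$ is a ball up to a negligible set.
\end{theorem}

Since balls maximize $V_\alpha$ at fixed volume, \eqref{eq:reverse} strengthens the Faber--Krahn inequality. Its proof passes through the torsion function $w_\Om\in H^1_0(\Om)$, the solution of $-\Delta w_\Om=1$. The key estimate bounds the nonlocal energy from below by a local one, and it holds for all exponents. We write $\omega_N=|B_1|$.

\begin{theorem}\label{thm:moment}
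Let $N\ge2$ and $0<\alpha<N$. For every nonempty open set $\Om\subset\R^N$ of finite measure,
\begin{equation}\label{eq:moment}
V_\alpha(\Om)\ \ge\ C_{N,\alpha}\int_\Om(2Nw_\Om)^{\alpha/2}\,dx,\qquad
C_{N,\alpha}:=\frac{N\omega_N\,\Gamma(\alpha)}{\Gamma(1+\alpha/2)^2}.
\end{equation}
Balls give equality. If equality holds, then $\Om$ is a ball up to a negligible set.
\end{theorem}

Let $T(\Om)=\int w_\Om\,dx$ be the torsional rigidity. In $\R^3$, with $\alpha=2$, inequality \eqref{eq:moment} reads $V_2(\Om)\ge24\pi\,T(\Om)$.

The second functional studied in \cite{maru} is $\G_\eps:=-\frac12T+\eps V_\alpha$. The ball is shown there to be optimal for $\alpha>1$ and small $\eps$, but only among subsets of a fixed large ball. Removing this confinement and treating $\alpha\le1$ were left open. Theorem~\ref{thm:moment} does both.

\begin{theorem}\label{thm:torsion}
Let $N\ge2$ and $0<\alpha<N$, and minimize $\G_\eps$ among open sets of measure $|B_1|$.
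\begin{enumerate}
\item[(i)] Let $\alpha\le2$ and $\eps_T:=T(B_1)/(2V_\alpha(B_1))$. For $\eps\le\eps_T$ the ball is the only minimizer, up to translations and negligible sets. For $\eps>\eps_T$ the infimum is $0$ and is not attained.
\item[(ii)] Let $\alpha>2$. For $\eps\le(2N\alpha\, C_{N,\alpha})^{-1}$ the ball is the only minimizer, in the same sense.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} leaves out the exponents $4<\alpha<N$. For these we do not find the threshold, but we prove nonexistence for strong repulsion with no regularity assumption on the competitors.

\begin{theorem}\label{thm:nomin}
Let $4<\alpha<N$. There is $\overline\eps=\overline\eps(N,\alpha)$ such that \eqref{eq:main} has no minimizer for $\eps>\overline\eps$.
\end{theorem}

\begin{remark}
We do not determine the threshold for the Hartree energy \eqref{eq:hartree}, and that problem remains open. The instability is different there. In \eqref{eq:main} small droplets remove charge at no cost in Dirichlet energy, whereas in \eqref{eq:hartree} they cannot.
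\end{remark}

The proof of Theorem~\ref{thm:reverse} uses no free boundary regularity and no perturbation argument. It consists of three comparisons, each of which is an identity for balls.
\begin{enumerate}
\item We introduce a function $H_\Om$, the exponential of a renormalized Riesz potential of order zero, and show that $-\Delta H_\Om\ge2N$. Hence $H_\Om\ge2Nw_\Om$.
\item We bound $V_\alpha(\Om)$ from below by $\int H_\Om^{\alpha/2}$, by inserting a third point on the segment between two interacting points.
\item We show that, at fixed $\lambda_1$, balls minimize $\int w_\Om^k$ for $0<k\le2$.
\end{enumerate}
The function $H_\Om$ is a version, for interior points, of the exponential transform of Gustafsson and Putinar \cite{gp}. Step (1) is in the spirit of Tkachev's sharp subharmonicity theorem \cite{tk}, which concerns that transform outside the set. In step (3) the case $k=1$ is the Kohler-Jobin inequality \cite{kj}. Our argument for this step rests on the comparison methods of Talenti \cite{ta} and Chiti \cite{ch}; see \cite{amato} for recent work relating the inequalities of Chiti and Kohler-Jobin.

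\medskip
{\bf Plan of the paper.} Section~\ref{prelim} collects the known tools. Steps (1) and (2), and with them Theorem~\ref{thm:moment}, are in Section~\ref{sec:transform}. Section~\ref{sec:moments} contains step (3), the proof of Theorem~\ref{thm:reverse} and a description of almost optimal sets. Theorems~\ref{thm:main} and~\ref{thm:torsion} are proved in Section~\ref{sec:threshold}, and Theorem~\ref{thm:nomin} in Section~\ref{sec:large}.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $\Om$ is a nonempty open set of finite measure. Functions in $H^1_0(\Om)$ are extended by zero.

\subsection{The functionals}
We use the scalings
\[
\lambda_1(t\Om)=t^{-2}\lambda_1(\Om),\qquad T(t\Om)=t^{N+2}T(\Om),\qquad V_\alpha(t\Om)=t^{N+\alpha}V_\alpha(\Om).
\]
The function $w_\Om$ is smooth and positive in $\Om$, and $2Nw_{B_R}(x)=R^2-|x|^2$ in $B_R$. If open sets $\Om_j$ increase to $\Om$, then $w_{\Om_j}\uparrow w_\Om$ and $\lambda_1(\Om_j)\downarrow\lambda_1(\Om)$. We refer to this as \emph{exhaustion}.

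The volume constraint can be relaxed to an inequality.

\begin{lemma}\label{le:dust}
If $A$ is nonempty and open with $|A|\le|B_1|$, then the infimum in \eqref{eq:main} is at most $\F_\eps(A)$.
\end{lemma}

\begin{proof}
By exhaustion we may assume that $A$ is bounded and $|A|<|B_1|$. Add to $A$ a family of $n$ equal balls of total measure $|B_1|-|A|$. Place them so far from each other and from $A$ that all mutual interactions sum to at most $1/n$. The eigenvalue does not increase, and $V_\alpha$ increases by at most $Cn^{-\alpha/N}+1/n$. Let $n\to\infty$.
\end{proof}

\subsection{Rearrangements}
For $v\ge0$ let $v^*(s)=\inf\{t\ge0:|\{v>t\}|\le s\}$, $s>0$, be its decreasing rearrangement. Set
\[
\kappa(s):=N^{-2}\omega_N^{-2/N}s^{2/N-2}.
\]

\begin{theorem}[Talenti \cite{ta}]\label{thm:talenti}
Let $\Om$ be bounded, let $0\le f\in L^\infty(\Om)$, and let $v\in H^1_0(\Om)$ solve $-\Delta v=f$. Then $v^*$ is locally absolutely continuous on $(0,|\Om|]$, it vanishes at $|\Om|$, and
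\begin{equation}\label{eq:talenti}
-(v^*)'(s)\le\kappa(s)\int_0^sf^*(t)\,dt\qquad\text{for a.e. }s\in(0,|\Om|).
\end{equation}
Equality holds if $\Om$ is a ball and $f$ is radially nonincreasing.
\end{theorem}

Integrating \eqref{eq:talenti} with $f=1$ and using exhaustion, one obtains
\begin{equation}\label{eq:pointwise}
w_\Om^*\le w_B^*\qquad\text{whenever $B$ is a ball with }|B|=|\Om|.
\end{equation}
In particular $T(\Om)\le T(B)$, which is the Saint-Venant inequality.

We also need an elementary fact about functions that change sign once.

\begin{lemma}\label{le:crossing}
Let $g\in L^1(0,a)$ satisfy $\int_0^ag\ge0$. Assume that, for some $s_0\in[0,a]$, we have $g\le0$ on $(0,s_0)$ and $g\ge0$ on $(s_0,a)$. Then $\int_0^ahg\ge0$ for every nondecreasing $h:(0,a)\to[0,\infty)$.
\end{lemma}

\begin{proof}
If $s_0=0$ there is nothing to prove, and if $s_0=a$ then $g=0$ a.e. Otherwise $hg\ge h(s_0)g$.
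\end{proof}

\subsection{Fraenkel asymmetry and the quantitative Saint-Venant inequality}
Let $\mathcal A(\Om)$ be the infimum of $|\Om\triangle B|/|\Om|$ over all balls $B$ of measure $|\Om|$. The next result is used only to describe almost optimal sets.

\begin{theorem}[Brasco, De Philippis and Velichkov \cite{bdv}]\label{thm:bdv}
There is $c_N>0$ such that, for every nonempty open set $\Om$ of finite measure,
\[
|B_1|^{-1-2/N}T(B_1)-|\Om|^{-1-2/N}T(\Om)\ge c_N\,\mathcal A(\Om)^2.
\]
\end{theorem}

\section{The exponential transform and the proof of Theorem~\ref{thm:moment}}\label{sec:transform}

Let $\sigma$ be the uniform probability measure on $\Sp$. For $x\in\Om$ define $H_\Om(x)>0$ by
\begin{equation}\label{eq:H}
\log H_\Om(x):=\frac2{N\omega_N}\int_{\R^N}\frac{\chi_\Om(y)-\chi_{B_1(x)}(y)}{|x-y|^N}\,dy.
\end{equation}
The integral converges absolutely, because the numerator is integrable and vanishes near $x$. In polar coordinates,
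\begin{equation}\label{eq:polar}
\log H_\Om(x)=\int_{\Sp}\big(\ell(x,e)+\ell(x,-e)\big)\,d\sigma(e),
\end{equation}
where
\[
\ell(x,e):=\int_0^\infty\big(\chi_\Om(x+se)-\chi_{(0,1)}(s)\big)\frac{ds}s
\]
is finite for $\sigma$-a.e.\ $e$.

Suppose that $\Om=B_R(c)$, and let $r_\pm$ be the distances from $x$ to the boundary in the directions $\pm e$. Then $\ell(x,\pm e)=\log r_\pm$. By the intersecting chords theorem, $r_+r_-=R^2-|x-c|^2$ for every $e$. Therefore
\begin{equation}\label{eq:Hball}
H_{B_R(c)}(x)=R^2-|x-c|^2=2Nw_{B_R(c)}(x).
\end{equation}

\subsection{A supersolution of the torsion equation}
At each point we compare $\Om$ with the ball whose transform agrees with $H_\Om$ to first order.

\begin{proposition}\label{prop:super}
The function $H_\Om$ is smooth in $\Om$. For $x\in\Om$ set
\[
P_x(y):=H_\Om(x)+\nabla H_\Om(x)\cdot(y-x)-|y-x|^2,\qquad D_x:=\{P_x>0\}.
\]
Then $D_x$ is a ball containing $x$, and
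\begin{equation}\label{eq:super}
-\Delta H_\Om(x)=2N+\frac4{\omega_N}\int_{\Om\triangle D_x}\frac{|P_x(y)|}{|x-y|^{N+2}}\,dy.
\end{equation}
\end{proposition}

\begin{proof}
After a translation we may take $x=0$. Let $D$ be any ball containing $0$, and put $\psi=\chi_\Om-\chi_D$ and $b=2/(N\omega_N)$. For $z$ near $0$,
\[
g(z):=\log H_\Om(z)-\log H_D(z)=b\int\frac{\psi(y)}{|z-y|^N}\,dy.
\]
Since $\psi$ is integrable and vanishes near $0$, the function $g$ is smooth near $0$. By \eqref{eq:Hball}, so is $H_\Om$. Differentiating under the integral sign and using $\Delta|z|^{-N}=2N|z|^{-N-2}$, we get
\begin{equation}\label{eq:jets}
\begin{gathered}
g(0)=b\int\frac{|y|^2\psi(y)}{|y|^{N+2}}\,dy,\qquad
\nabla g(0)=Nb\int\frac{y\,\psi(y)}{|y|^{N+2}}\,dy,\\
\Delta g(0)=2Nb\int\frac{\psi(y)}{|y|^{N+2}}\,dy.
\end{gathered}
\end{equation}

The polynomial $P_0$ has the form $R^2-|y-c|^2$, and $P_0(0)>0$. So $D_0$ is a ball containing $0$, and $H_{D_0}=P_0$ by \eqref{eq:Hball}. Choose $D=D_0$. Then $g(0)=0$ and $\nabla g(0)=0$ by the definition of $P_0$. The first two integrals in \eqref{eq:jets} thus vanish, and
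\[
2Nb\int\frac{P_0(y)\psi(y)}{|y|^{N+2}}\,dy=P_0(0)\,\Delta g(0).
\]
From $H_\Om=P_0e^g$ we also have $\Delta H_\Om(0)=-2N+P_0(0)\Delta g(0)$. Finally, $P_0\psi=-|P_0|\chi_{\Om\triangle D_0}$, because $P_0>0$ in $D_0$ and $P_0\le0$ outside. This gives \eqref{eq:super}.
\end{proof}

\begin{corollary}\label{cor:super}
We have $H_\Om\ge2Nw_\Om$ in $\Om$. If $H_\Om\equiv2Nw_\Om$, then $\Om$ is a ball up to a negligible set.
\end{corollary}

\begin{proof}
Let $\Om_j\Subset\Om$ be smooth open sets increasing to $\Om$. The function $H_\Om-2Nw_{\Om_j}$ is superharmonic in $\Om_j$ by \eqref{eq:super}, and it is positive on $\partial\Om_j$. Hence it is positive in $\Om_j$, and we let $j\to\infty$. If $H_\Om\equiv2Nw_\Om$, then the integral in \eqref{eq:super} vanishes, so $|\Om\triangle D_x|=0$.
\end{proof}

\subsection{A three-point inequality}

\begin{proposition}\label{prop:three}
For $0<\alpha<N$,
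\[
V_\alpha(\Om)\ge C_{N,\alpha}\int_\Om H_\Om^{\alpha/2}\,dx,
\]
with equality if $\Om$ is a ball.
\end{proposition}

\begin{proof}
Let $k=\alpha/2$. For $x\in\Om$ and $e\in\Sp$ set
\[
\phi(x,e):=k\int_0^\infty s^{k-1}\chi_\Om(x+se)\,ds.
\]

\noindent{\it Step 1: a pointwise bound.} Suppose that $\ell(x,e)$ is finite, and let $a=\exp\ell(x,e)$. The function $\zeta(s)=\chi_\Om(x+se)-\chi_{(0,a)}(s)$ satisfies
\[
\int_0^\infty\zeta(s)\,\frac{ds}s=0,\qquad (s^k-a^k)\zeta(s)\ge0.
\]
Hence $\int_0^\infty s^{k-1}\zeta(s)\,ds\ge0$, which means that $\phi(x,e)\ge\exp(k\ell(x,e))$. By Jensen's inequality and \eqref{eq:polar},
\begin{equation}\label{eq:jensen}
\int_{\Sp}\phi(x,e)\phi(x,-e)\,d\sigma(e)\ge H_\Om(x)^k.
\end{equation}

\noindent{\it Step 2: integration over the middle point.} Let $\gamma(z)=|\Om\cap(\Om+z)|$. For $s,t>0$ we may drop the first factor in the following integral:
\begin{equation}\label{eq:drop}
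\int\chi_\Om(x)\,\chi_\Om(x+se)\,\chi_\Om(x-te)\,dx\le\gamma\big((s+t)e\big).
\end{equation}
Multiply by $k^2(st)^{k-1}$ and integrate in $s$ and $t$. Using the Beta integral
\[
k^2\int_0^r\big(s(r-s)\big)^{k-1}ds=\frac{\Gamma(k+1)^2}{\Gamma(2k)}\,r^{2k-1},
\]
we obtain
\[
\int_\Om\phi(x,e)\phi(x,-e)\,dx\le\frac{\Gamma(k+1)^2}{\Gamma(2k)}\int_0^\infty r^{\alpha-1}\gamma(re)\,dr.
\]
Average this over $e$, apply \eqref{eq:jensen}, and note that
\[
V_\alpha(\Om)=\int\gamma(z)|z|^{\alpha-N}dz=N\omega_N\int_{\Sp}\int_0^\infty r^{\alpha-1}\gamma(re)\,dr\,d\sigma(e).
\]
The inequality follows.

For a ball, \eqref{eq:drop} is an equality by convexity. So is \eqref{eq:jensen}, because $\phi(x,e)\phi(x,-e)=(r_+r_-)^k=H_\Om(x)^k$ for every $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Combine Proposition~\ref{prop:three} with Corollary~\ref{cor:super}. Balls give equality by \eqref{eq:Hball}. Conversely, equality in \eqref{eq:moment} forces the continuous functions $H_\Om$ and $2Nw_\Om$ to coincide in $\Om$, and Corollary~\ref{cor:super} applies.
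\end{proof}

\section{Moments of the torsion function and the proof of Theorem~\ref{thm:reverse}}\label{sec:moments}

\subsection{Comparison with a ball}

\begin{proposition}\label{prop:moments}
Let $B$ be a ball.
\begin{enumerate}
\item[(a)] If $\lambda_1(B)=\lambda_1(\Om)$ and $0<k\le2$, then
\[
\int_0^{|B|}(w_\Om^*)^k\,ds\ge\int_Bw_B^k\,dx.
\]
\item[(b)] If $T(B)=T(\Om)$ and $0<k\le1$, then $\int_\Om w_\Om^k\,dx\ge\int_Bw_B^k\,dx$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under exhaustion the comparison balls increase to $B$, so we may assume that $\Om$ is bounded. Write $B=B_R$, $m=|B|$, $w=w_\Om$ and $W=w_B$. In both cases $m\le|\Om|$, by the Faber--Krahn and the Saint-Venant inequality respectively. Theorem~\ref{thm:talenti} gives $-(w^*)'\le s\kappa(s)=-(W^*)'$ a.e.\ on $(0,m)$. Thus
\begin{equation}\label{eq:delta}
\delta:=w^*-W^*\quad\text{is nondecreasing on }(0,m).
\end{equation}
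Moreover $\delta=w^*\ge0$ on $[m,\infty)$, so $\delta$ changes sign at most once, from negative to positive. By convexity or concavity of $t\mapsto t^k$, on $(0,|\Om|)$ we have
\begin{equation}\label{eq:tangent}
(w^*)^k-(W^*)^k\ge
\begin{cases}
k\,(W^*)^{k-1}\delta&\text{if }k>1,\\
k\,(w^*)^{k-1}\delta&\text{if }k\le1.
\end{cases}
\end{equation}
Part (b) follows from \eqref{eq:tangent} and Lemma~\ref{le:crossing} on $(0,|\Om|)$, with $g=\delta$ and $h=(w^*)^{k-1}$.

For (a), let $\lambda$ be the common eigenvalue. Let $u\ge0$ and $U\ge0$ be first eigenfunctions of $\Om$ and $B$, normalized by $\int u=\int U=1$. Both are bounded.

\smallskip
\noindent{\it Step 1: $U$ is more concentrated than $u$.} This is Chiti's comparison, and we include the short proof. Let $I(s)=\int_0^su^*$ and $J(s)=\int_0^sU^*$. By Theorem~\ref{thm:talenti},
\[
-I''\le\lambda\kappa I,\qquad -J''=\lambda\kappa J\qquad\text{a.e. on }(0,m).
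\]
So $I'J-IJ'$ is nondecreasing on $(0,m)$, and it tends to $0$ at the origin. Hence $I/J$ is nondecreasing. Since $I\le1$ everywhere and $J=1$ on $[m,\infty)$, we conclude that $I\le J$ on $(0,\infty)$.

\smallskip
\noindent{\it Step 2: a weighted inequality for $\delta$.} Testing the equations for $u$ and $w$ against each other gives $\lambda\int uw=\int u=1$. In the same way $\lambda\int UW=1$. Therefore
\[
\int_0^mU^*W^*\,ds=\frac1\lambda=\int_\Om uw\,dx\le\int_0^\infty u^*w^*\,ds\le\int_0^mU^*w^*\,ds.
\]
The first inequality is that of Hardy and Littlewood. The second follows from Step~1, because $w^*$ is a superposition of characteristic functions of intervals $(0,s)$. Thus
\begin{equation}\label{eq:weighted}
\int_0^mU^*\delta\,ds\ge0.
\end{equation}

\noindent{\it Step 3: $W^*/U^*$ is nondecreasing on $(0,m)$.} Regard $W$ and $U$ as functions of $r=|x|$, and let $Z=r^{N-1}(W'U-WU')$. Then
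\[
Z(0)=Z(R)=0,\qquad Z'=r^{N-1}U\,(\lambda W-1).
\]
Since $W$ is decreasing, $Z'$ is first positive and then negative. So $Z\ge0$, that is, $(W/U)'\ge0$.

\smallskip
\noindent{\it Step 4: conclusion.} On $(0,m)$ define
\[
h=\frac{W^*}{U^*}\,(W^*)^{k-2}\quad\text{if }1<k\le2,\qquad\quad
h=\frac{(w^*)^{k-1}}{U^*}\quad\text{if }k\le1.
\]
In both cases $h$ is a product of positive nondecreasing functions. By \eqref{eq:tangent} we have $(w^*)^k-(W^*)^k\ge k\,h\,U^*\delta$. In view of \eqref{eq:delta} and \eqref{eq:weighted}, Lemma~\ref{le:crossing} applies on $(0,m)$ with $g=U^*\delta$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $B$ be a ball with $\lambda_1(B)=\lambda_1(\Om)$. By scaling, \eqref{eq:reverse} is equivalent to $V_\alpha(\Om)\ge V_\alpha(B)$. Theorem~\ref{thm:moment} and Proposition~\ref{prop:moments}(a), with $k=\alpha/2\le2$, give
\begin{equation}\label{eq:remainder}
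V_\alpha(\Om)\ge C_{N,\alpha}\int_0^\infty(2Nw_\Om^*)^{\alpha/2}\,ds\ge V_\alpha(B)+C_{N,\alpha}\int_{|B|}^\infty(2Nw_\Om^*)^{\alpha/2}\,ds.
\end{equation}
If $V_\alpha(\Om)=V_\alpha(B)$, then equality holds in \eqref{eq:moment}, and $\Om$ is a ball up to a negligible set.
\end{proof}

\begin{remark}
The restriction $\alpha\le4$ enters only through the monotonicity of $h$ in Step~4, which fails near $\partial B$ when $k>2$. We do not know whether \eqref{eq:reverse} holds for $4<\alpha<N$.
\end{remark}

\subsection{Almost optimal sets}

\begin{proposition}\label{prop:stability}
Let $\alpha$ be as in Theorem~\ref{thm:reverse}, and suppose that $\lambda_1(\Om_n)\to\lambda_1(B_R)$ and $V_\alpha(\Om_n)\to V_\alpha(B_R)$. Then there are points $x_n$ such that
\[
|B_R(x_n)\setminus\Om_n|\to0,\qquad V_\alpha\big(\Om_n\setminus B_R(x_n)\big)\to0.
\]
\end{proposition}

\begin{proof}
Let $w_n=w_{\Om_n}$, and let $B^n$ be a ball with $\lambda_1(B^n)=\lambda_1(\Om_n)$. Then $m_n:=|B^n|\to|B_R|$ and $d_n:=V_\alpha(\Om_n)-V_\alpha(B^n)\to0$. Choose $\eta_n>0$ with $\eta_n\to0$ and $d_n/\eta_n\to0$, and set $t_n=w_n^*(m_n+\eta_n)$. By \eqref{eq:remainder},
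\[
C_{N,\alpha}\,\eta_n(2Nt_n)^{\alpha/2}\le d_n,
\]
so $t_n\to0$.

The open set $A_n=\{w_n>t_n\}\subset\Om_n$ has measure at most $m_n+\eta_n$, and its torsion function is $(w_n-t_n)_+$. By Proposition~\ref{prop:moments}(a) with $k=1$,
\[
T(A_n)\ge\int_0^{m_n}w_n^*\,ds-t_nm_n\ge T(B^n)-t_nm_n\to T(B_R).
\]
Theorem~\ref{thm:bdv} now gives $|A_n|\to|B_R|$ and $\mathcal A(A_n)\to0$. Hence $|B_R(x_n)\setminus\Om_n|\to0$ for suitable $x_n$. It follows that $V_\alpha(\Om_n\cap B_R(x_n))\to V_\alpha(B_R)$. The second claim is then a consequence of
\[
V_\alpha(\Om_n)\ge V_\alpha\big(\Om_n\cap B_R(x_n)\big)+V_\alpha\big(\Om_n\setminus B_R(x_n)\big).\qedhere
\]
\end{proof}

\section{The threshold: proof of Theorems~\ref{thm:main} and~\ref{thm:torsion}}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
f(r):=\F_\eps(B_r)=\lambda_1(B_1)\,r^{-2}+\eps V_\alpha(B_1)\,r^{N+\alpha}.
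\]
The sign of $f'(r)$ is that of $\eps r^{N+\alpha+2}-\eps_*$. So $r_\eps$ is the only minimum point of $f$ on $(0,1]$.

Let $|\Om|=|B_1|$, and define $r$ by $\lambda_1(B_r)=\lambda_1(\Om)$. Then $r\le1$ by the Faber--Krahn inequality, and Theorem~\ref{thm:reverse} yields
\begin{equation}\label{eq:chain}
\F_\eps(\Om)=f(r)+\eps\big(V_\alpha(\Om)-V_\alpha(B_r)\big)\ge f(r)\ge f(r_\eps).
\end{equation}
By Lemma~\ref{le:dust}, the infimum in \eqref{eq:main} is therefore $f(r_\eps)$. For $\eps\le\eps_*$ this is $\F_\eps(B_1)$. For $\eps>\eps_*$ it is the value stated in (ii).

If $\Om$ is a minimizer, then \eqref{eq:chain} gives $r=r_\eps$ and $V_\alpha(\Om)=V_\alpha(B_r)$. By Theorem~\ref{thm:reverse}, $\Om$ is a ball up to a negligible set, and this ball has radius $1$ by the volume constraint. Then $V_\alpha(B_1)=V_\alpha(B_{r_\eps})$, so $r_\eps=1$, that is, $\eps\le\eps_*$. This proves (i) and (ii).

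Along a minimizing sequence, \eqref{eq:chain} forces $\lambda_1(\Om_n)\to\lambda_1(B_{r_\eps})$ and $V_\alpha(\Om_n)\to V_\alpha(B_{r_\eps})$. Thus (iii) follows from Proposition~\ref{prop:stability}.
\end{proof}

\begin{remark}[Quasi-open sets]
Theorem~\ref{thm:reverse}, and hence parts (i) and (ii) of Theorem~\ref{thm:main}, also hold for the quasi-open sets used in \cite{maru,mmr}. Given such a set $\Om$, take decreasing open sets $\Om_n\supset\Om$ of finite measure with $|\Om_n\setminus\Om|\to0$. Then $\lambda_1(\Om_n)\le\lambda_1(\Om)$ and $V_\alpha(\Om_n)\to V_\alpha(\Om)$, which gives \eqref{eq:reverse}.

In case of equality, $\lambda_1(\Om_n)\to\lambda_1(\Om)=:\lambda_1(B_R)$, and Proposition~\ref{prop:stability} gives $|B_R(x_n)\setminus\Om|\to0$. The points $x_n$ stay bounded because $|\Om|<\infty$. So $\Om$ contains a ball of radius $R$ up to a negligible set. As $V_\alpha(\Om)=V_\alpha(B_R)$, it coincides with that ball a.e.
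\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $|\Om|=|B_1|$.

(i) Define $r\in(0,1]$ by $T(B_r)=T(\Om)$. Theorem~\ref{thm:moment} and Proposition~\ref{prop:moments}(b) give $V_\alpha(\Om)\ge V_\alpha(B_r)$. Since $\alpha\le2$,
\[
\G_\eps(\Om)\ge-\tfrac12r^{N+2}T(B_1)+\eps r^{N+\alpha}V_\alpha(B_1)\ge r^{N+2}\G_\eps(B_1).
\]
If $\eps\le\eps_T$, then $\G_\eps(B_1)\le0$, and so $\G_\eps(\Om)\ge\G_\eps(B_1)$. Equality requires equality in \eqref{eq:moment}, which gives uniqueness. If $\eps>\eps_T$, then $\G_\eps(\Om)>0$ for every admissible $\Om$. On the other hand, $T$ and $V_\alpha$ both tend to $0$ along unions of $n$ equal and sufficiently distant balls of total measure $|B_1|$.

(ii) By \eqref{eq:pointwise}, $2Nw_\Om^*\le2Nw_{B_1}^*\le1$. The function $t\mapsto t^{\alpha/2}$ has Lipschitz constant $\alpha/2$ on $[0,1]$, so Theorem~\ref{thm:moment} gives
\[
V_\alpha(B_1)-V_\alpha(\Om)\le N\alpha\,C_{N,\alpha}\big(T(B_1)-T(\Om)\big).
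\]
Hence
\[
\G_\eps(\Om)-\G_\eps(B_1)\ge\big(\tfrac12-\eps N\alpha\,C_{N,\alpha}\big)\big(T(B_1)-T(\Om)\big)\ge0.
\]
Again, equality requires equality in \eqref{eq:moment}.
\end{proof}

\section{The case of large $\eps$: proof of Theorem~\ref{thm:nomin}}\label{sec:large}

In this section $c$, $C$, $\eta$ and $t_0$ denote positive constants depending only on $N$ and $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:nomin}]
Let $\Om$ be a minimizer for some $\eps\ge1$, and set $A=\eps^{1/(N+\alpha+2)}\Om$. By scaling and Lemma~\ref{le:dust}, $A$ minimizes $\lambda_1+V_\alpha$ among open sets of measure at most
\[
|A|=\eps^{N/(N+\alpha+2)}|B_1|.
\]
It suffices to show that $|A|\le C$.

Comparison with $B_1$ gives $\lambda:=\lambda_1(A)\le C$ and $V_\alpha(A)\le C$. Let $u\ge0$ be a first eigenfunction of $A$ with $\|u\|_{L^2}=1$. Then $u\le C$ by \cite[Example~2.1.8]{davies}, and $-\Delta u\le\lambda u$ in the sense of distributions on $\R^N$. Let $v(x)=\int_A|x-y|^{\alpha-N}dy$.

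\smallskip
\noindent{\it Step 1: $v\ge c\sqrt u$ in $A$.} Fix $y\in A$. Subtracting from $u$ the Newtonian potential of $\lambda u\chi_{B_1(y)}$ leaves a function that is subharmonic in $B_1(y)$. The mean value inequality then gives
\[
u(y)\le C\int_{B_1(y)}|y-z|^{2-N}u(z)\,dz\le C\,|A\cap B_1(y)|^{2/N}\sup_{B_1(y)}u.
\]
So there is $\eta$ such that $u(y)\le\frac12\sup_{B_1(y)}u$ whenever $|A\cap B_1(y)|\le\eta$. Iterating, for $x\in A$ and every integer $j\ge1$,
\[
|A\cap B_j(x)|\le\eta\quad\Longrightarrow\quad u(x)\le2^{-j}\|u\|_{L^\infty}.
\]
If $u(x)>0$, choose $j\ge1$ with $2^{-j}\|u\|_{L^\infty}<u(x)\le2^{1-j}\|u\|_{L^\infty}$. Then $|A\cap B_j(x)|>\eta$, and
\[
v(x)\ge\eta\,j^{\alpha-N}\ge c\,2^{-j/2}\ge c\sqrt{u(x)}.
\]
In particular $\int u\le C\int_Av=CV_\alpha(A)\le C$.

\smallskip
\noindent{\it Step 2: comparison with superlevel sets.} Let $A_t=\{u>t\}$. We have
\[
\int|\nabla(u-t)_+|^2\le\lambda,\qquad\int(u-t)_+^2\ge1-2t\int u\ge1-Ct.
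\]
Thus $\lambda_1(A_t)\le\lambda+Ct$ for $0<t\le t_0$. By the minimality of $A$,
\[
\int_{A\setminus A_t}v\,dx\le V_\alpha(A)-V_\alpha(A_t)\le Ct\qquad\text{for }0<t\le t_0.
\]
Since $v>0$, letting $t\to0$ shows that $u>0$ a.e.\ in $A$. Step~1 then gives $|\{t/2<u\le t\}|\le C\sqrt t$. Summing over $t=2^{-i}t_0$, $i\ge0$, and using $|A_{t_0}|\le t_0^{-2}$, we obtain $|A|\le C$.
\end{proof}

\appendix

\section{The value of the critical charge}\label{appendix}

Theorem~\ref{thm:moment}, applied to the unit ball, gives
\[
V_\alpha(B_1)=C_{N,\alpha}\int_{B_1}(1-|x|^2)^{\alpha/2}dx=\frac{N\omega_N\,\pi^{N/2}\,\Gamma(\alpha)}{\Gamma(1+\frac\alpha2)\,\Gamma(1+\frac{N+\alpha}2)}.
\]
Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$. Since $\lambda_1(B_1)=j_{N/2-1}^2$,
\[
\eps_*=\frac{j_{N/2-1}^2\,\Gamma(1+\frac\alpha2)\,\Gamma(\frac{N+\alpha}2)}{N\omega_N\,\pi^{N/2}\,\Gamma(\alpha)}.
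\]
For $N=3$ and $\alpha=2$ we have $\lambda_1(B_1)=\pi^2$ and $V_2(B_1)=32\pi^2/15$, so $\eps_*=3/16$.

Replacing $u^2$ by $\chi_\Om/|B_1|$ in the Coulomb term of \eqref{eq:hartree} gives $\F_\eps$ with $\eps=q/(2|B_1|^2)$. The critical charge of the uniformly charged island is therefore
\[
q_*=\frac{2\pi^2}3.
\]
For $q>q_*$ the infimum is $\frac75\pi^2(q/q_*)^{2/7}$, and minimizing sequences retain a ball of radius $(q_*/q)^{1/7}$.

\end{document}
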